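\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Lips}{\mathrm{Lips}}
\newcommand{\speed}{\gamma^{*\mathrm{approx}}}
\newcommand{\op}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{informal}{Informal Theorem}[section]
\newtheorem{contrib}{Contribution}

\title{Approximation speed of quantized ReLU networks:\\ a short proof}
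\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonon, Brisebarre, Gribonval and Riccietti showed that ReLU networks keep their polynomial approximation speeds when their weights are restricted to an explicit uniform grid. We give a short, self-contained proof of this theorem, with the same grid and the same generality. It has two ingredients. First, the effect of a change of weights is controlled by a single scalar recursion. Second, contracting a matrix slightly before rounding it preserves any operator-norm constraint. We also reprove the accompanying bounds on the Lipschitz constant of the map from parameters to realizations. The lower bound follows from networks that compute constant functions, which removes its assumptions on the domain, the output norm and the widths.
\end{abstract}

\section{Introduction}
\noindent Approximation theorems for neural networks usually allow real weights, whereas a stored network has finitely many bits per weight. The main theorem of Gonon, Brisebarre, Gribonval and Riccietti \cite[Thm.~V.1]{GBGR} gives a step size at which uniform quantization costs nothing in polynomial approximation speed.\footnote{Statement numbers refer to the arXiv version of \cite{GBGR}. Its second part, on encodability, is a separate topic and is not revisited here.} It covers every $L^p$ space containing the networks, every target class, any growth of the depth and of the weights, and constraints in operator, Frobenius or max-norm. It is derived there from a theorem on the Lipschitz parameterization of ReLU networks \cite[Thm.~III.1]{GBGR}. We give simpler proofs of both theorems.

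\begin{contrib}[approximation speeds of quantized networks]
The statement to be proved is the following.

\begin{informal}[see Theorem \ref{thm:main}]
Consider ReLU networks with at most $M$ non-zero parameters, depth at most $L_M$, and layers of operator norm at most $r_M\geq1$. Restricting the parameters to a grid with step of order $(M^{\gamma+1}L_M^2r_M^{L_M-1})^{-1}$ preserves every approximation speed that does not exceed $\gamma$. Larger speeds remain at least $\gamma$.
\end{informal}

The proof in \cite{GBGR} expands the difference of two networks into sums of products of layer norms (Lemma C.1). It applies this expansion a second time to bound the hidden layers, substitutes one bound into the other, and estimates the resulting double sums (Appendix D). It then passes through coverings of Lipschitz images of $\ell^q$-balls (Lemmas F.2 and F.3). We replace these steps by two observations.

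\paragraph{One recursion} Add to the error at layer $\ell$ a multiple of the size of that layer, proportional to the number of layers still to come. The sum obeys a first-order scalar recursion and ends at the output error (Lemma \ref{lem:rec}). No expansion is needed, and no preliminary bound on the hidden layers.

\paragraph{Contract, then round} The quantized network is given by a formula, and the triangle inequality shows that it obeys the original constraints (Lemma \ref{lem:round}). No covering estimate is needed. This also settles a point that the covering argument does not address: rounding alone can violate an operator-norm constraint (Remark \ref{rmk:shrink}).
\end{contrib}

\begin{contrib}[Lipschitz parameterization]
The same recursion gives the upper bound below, and a network with constant output gives the lower bound.

\begin{informal}[see Theorem \ref{thm:lip}]
For every architecture of depth $L$ and width $W$, with layers of operator norm at most $r\geq1$, the Lipschitz constant of the map from parameters to realizations in $L^p$ lies between $c'Lr^{L-1}$ and $cWL^2r^{L-1}$.
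\end{informal}

Two questions are left open after Theorem III.1 of \cite{GBGR}: whether the lower bound needs an assumption on the widths when $p<\infty$, and whether the gap $WL$ can be reduced. Theorem \ref{thm:lip} shows that the assumption is unnecessary. Proposition \ref{prop:sharp} gives the exact order for networks of constant hidden width.
\end{contrib}

\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes the notation. Section \ref{sec:lip} presents the recursion and the Lipschitz bounds, Section \ref{sec:speed} treats approximation speeds, and Section \ref{sec:conc} concludes. The proof of the main theorem consists of Lemma \ref{lem:rec}, Lemma \ref{lem:round} and the paragraph that follows the latter. The appendices contain elementary norm inequalities and the proofs of the Lipschitz bounds. H\"older's inequality is the only outside result used.

\section{Preliminaries}\label{sec:prelim}
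\noindent The setting is that of \cite{GBGR}.

\subsection{ReLU networks and their parameters}
\noindent An \emph{architecture} is a depth $L\in\N=\{1,2,\dots\}$ together with widths $N_0=\din,N_1,\dots,N_L=\dout$ in $\N$. Its \emph{width} is $W:=\max_\ell N_\ell$. A \emph{parameter} is a tuple $\theta=(W_1,\dots,W_L,b_1,\dots,b_L)$ with $W_\ell\in\R^{N_\ell\times N_{\ell-1}}$ and $b_\ell\in\R^{N_\ell}$, and $\|\theta\|_\infty$ is the largest modulus of its entries. With $\rho(t)=\max(t,0)$ acting on each coordinate, the \emph{realization} $R_\theta$ is defined by
\[
y_0=x,\qquad y_\ell=\rho(W_\ell y_{\ell-1}+b_\ell)\quad(1\leq\ell<L),\qquad R_\theta(x)=y_L=W_Ly_{L-1}+b_L.
\]

We regard the biases as one-column matrices and call the $W_\ell$ and $b_\ell$ the \emph{blocks} of $\theta$. For a block $A$, we write $\op{A}_q$ for the $\ell^q\to\ell^q$ operator norm, $\|A\|_F$ for the Frobenius norm, and $\|A\|_{\max}$ for the largest modulus of an entry. For a bias, these are its $\ell^q$, $\ell^2$ and $\ell^\infty$ norms. For every $q\in[1,\infty]$ (see appendix \ref{app:norms}),
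\begin{equation}\label{eq:norms}
\|A\|_{\max}\leq\op{A}_q\leq W\|A\|_{\max},\qquad \op{A}_2\leq\|A\|_F.
\end{equation}

\begin{definition}[Parameter sets]
Fix an architecture. For $q\in[1,\infty]$ and $r\geq0$, the set $\Theta^q(r)$ consists of the parameters whose blocks all satisfy $\op{A}_q\leq r$. The sets $\Theta^F(r)$ and $\Theta^{\max}(r)$ are defined likewise with $\|\cdot\|_F$ and $\|\cdot\|_{\max}$.
\end{definition}

\subsection{Function spaces}
\noindent Fix $p\in[1,\infty]$, a norm $\|\cdot\|$ on $\R^{\dout}$, and a non-zero Borel measure $\mu$ on $\Omega\subset\R^{\din}$. Let $L^p$ be the corresponding space of functions $\Omega\to\R^{\dout}$. As in \cite{GBGR}, the only assumption is that $x\mapsto1+\|x\|_\infty$ belongs to $L^p(\mu)$. For $q\in[1,\infty]$, the constant
\[
c_q:=\Big(\max_{\|y\|_q=1}\|y\|\Big)\,\big\|x\mapsto 1+\|x\|_q\big\|_{L^p(\mu)}
\]
is then finite, and every continuous $g:\R^{\din}\to\R^{\dout}$ satisfies
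\begin{equation}\label{eq:int}
\|g(x)\|_q\leq a(1+\|x\|_q)\ \text{ for all }x\quad\Longrightarrow\quad\|g\|_{L^p}\leq c_q\,a.
\end{equation}
In particular, realizations belong to $L^p$, since they are Lipschitz functions of $x$.

\section{Lipschitz parameterization from a single recursion}\label{sec:lip}
\noindent All our upper bounds come from the next lemma.

\begin{lemma}\label{lem:rec}
Consider $q\in[1,\infty]$, $r\geq1$, $\delta\geq0$, and $\theta,\theta'\in\Theta^q(r)$ such that $\theta-\theta'\in\Theta^q(\delta)$. For every $x\in\R^{\din}$,
\begin{equation}\label{eq:pert}
\|R_\theta(x)-R_{\theta'}(x)\|_q\leq\delta\Big(Lr^{L-1}\|x\|_q+\sum_{k=1}^Lkr^{k-1}\Big)\leq\delta L^2r^{L-1}(1+\|x\|_q).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_\ell$ and $y'_\ell$ be the layers of the two networks at the input $x$. Since $\rho$ is $1$-Lipschitz and $\rho(0)=0$, for $1\leq\ell\leq L$ we have $\|y_\ell\|_q\leq r(\|y_{\ell-1}\|_q+1)$ and
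\begin{align*}
\|y_\ell-y'_\ell\|_q&\leq\|W'_\ell(y_{\ell-1}-y'_{\ell-1})+(W_\ell-W'_\ell)y_{\ell-1}+b_\ell-b'_\ell\|_q\\
&\leq r\|y_{\ell-1}-y'_{\ell-1}\|_q+\delta(\|y_{\ell-1}\|_q+1).
\end{align*}
Adding $(L-\ell)\delta/r$ times the first inequality to the second shows that
\[
u_\ell:=\|y_\ell-y'_\ell\|_q+(L-\ell)\frac{\delta}{r}\|y_\ell\|_q
\qquad\text{satisfies}\qquad
u_\ell\leq r\,u_{\ell-1}+(L-\ell+1)\delta.
\]
Hence $u_L\leq r^Lu_0+\delta\sum_{k=1}^Lkr^{k-1}$. As $u_0=L\delta\|x\|_q/r$ and $u_L$ is the output error, this is the first inequality in \eqref{eq:pert}. The second holds because $r\geq1$.
\end{proof}

The next theorem contains \cite[Thm.~III.1]{GBGR}. Its proof is in appendix \ref{app:lip}.

\begin{thm}\label{thm:lip}
Consider any architecture, $q\in[1,\infty]$ and $r\geq1$. For all $\theta,\theta'\in\Theta^q(r)$,
\begin{equation}\label{eq:upper}
\|R_\theta-R_{\theta'}\|_{L^p}\leq c_qWL^2r^{L-1}\|\theta-\theta'\|_\infty.
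\end{equation}
For the Lebesgue measure on $[-D,D]^d$ and $\|\cdot\|=\|\cdot\|_q$, we have $c_q=Dd^{1/q}+1$ if $p=\infty$, and $c_q\leq(D+1)(2D)^{d/p}$ if $q=\infty$.

Conversely, let $c'>0$ be the $L^p$ norm of the constant function equal to the first basis vector $e_1$. For every $\varepsilon>0$ there are distinct $\theta,\theta'\in\Theta^q(r)$ with
\begin{equation}\label{eq:lower}
\|R_\theta-R_{\theta'}\|_{L^p}\geq(1-\varepsilon)c'Lr^{L-1}\|\theta-\theta'\|_\infty.
\end{equation}
\end{thm}

In \cite{GBGR}, the converse assumes that $\Omega\subset\R_+^{\din}$, that $\|\cdot\|=\|\cdot\|_q$ and, for $p<\infty$, that $N_0=\min_\ell N_\ell$. None of this is required here. The recursion also gives the right order of magnitude, as we check in appendix \ref{app:sharp}.

\begin{prop}\label{prop:sharp}
In the setting of Theorem \ref{thm:lip}, assume that $L\geq3$ and $N_1=\dots=N_{L-1}=W$, and put $S:=\sum_{k=1}^Lkr^{k-1}$. The best Lipschitz constant of $\theta\mapsto R_\theta$ from $(\Theta^q(r),\|\cdot\|_\infty)$ to $L^p$ lies between $c'WS/6$ and $c_qWS$.
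\end{prop}

The order is therefore $WL^2$ for $r=1$, where \eqref{eq:upper} is sharp up to a constant, and $WLr^{L-1}$ for fixed $r>1$.

\begin{remark}[Related works]
The two one-layer inequalities in the proof of Lemma \ref{lem:rec} are classical. They are normally iterated separately: one bounds the hidden layers and inserts the result into the error estimate. This is done in \cite[Lem.~2]{NBS} for spectral norms without biases, in \cite[Lem.~E.1]{OSB} for the max-norm, and in \cite{GBGR} for general $q$; see also \cite[Lem.~VI.8]{EPGB}. Our change is to merge them into $u_\ell$, an instance of the familiar potential-function method. The textbook proof of \cite[Prop.~13.1]{PZ} changes one weight at a time. It concerns the max-norm and loses a factor exponential in the depth, which the step size of Section \ref{sec:speed} does not allow. Later refinements use path-metrics under a sign condition \cite{GBRG}, or layer-dependent $\ell^\infty$ operator norms with unperturbed biases \cite{HAT}. For \eqref{eq:lower}, the idea of rescaling all layers by a common factor is taken from \cite{GBGR}. We feed these layers from a bias instead of the input.
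\end{remark}

\section{Approximation speeds of quantized ReLU networks}\label{sec:speed}
\noindent We first restate Definitions V.1--V.4 of \cite{GBGR} in compact form. Fix $q\in[1,\infty]\cup\{F,\max\}$ and arbitrary sequences $L_M\in\N$ and $r_M\geq1$.

\begin{definition}[Unquantized family]
A parameter is \emph{$M$-admissible} if its depth is at most $L_M$, its hidden layers have width at most $M$, it has at most $M$ non-zero entries, and it belongs to $\Theta^q(r_M)$. The set of realizations of $M$-admissible parameters is $\cN_M$, and $\cN:=(\cN_M)_{M\in\N}$.
\end{definition}

\begin{definition}[Quantized family]
Let $w_M:=\max(\din,\dout,M)$. Let $s_M:=w_Mr_M$ if $q=\max$, and $s_M:=r_M$ otherwise. For $\gamma>0$, set
\[
\Lips(M,q):=w_ML_M^2s_M^{L_M-1},\qquad\eta_M:=\big(M^\gamma\,\Lips(M,q)\big)^{-1}.
\]
The set of realizations of $M$-admissible parameters with all entries in $\eta_M\Z\cap[-r_M,r_M]$ is $\cQ_M$, and $\cQ(\cN|\gamma):=(\cQ_M)_{M\in\N}$.
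\end{definition}

\begin{definition}[Approximation speed]
For a non-empty $\cC\subset L^p$ and a sequence $\Sigma=(\Sigma_M)_{M\in\N}$ of subsets of $L^p$, set
\[
E(\Sigma_M):=\sup_{f\in\cC}\inf_{g\in\Sigma_M}\|f-g\|_{L^p},\qquad
\speed(\cC|\Sigma):=\sup\{\alpha\in\R:\ E(\Sigma_M)=\mathcal O_{M\to\infty}(M^{-\alpha})\},
\]
where $\sup\emptyset=-\infty$.
\end{definition}

\begin{thm}[{\cite[Thm.~V.1]{GBGR}}]\label{thm:main}
For every $\gamma>0$ and every non-empty $\cC\subset L^p$,
\[
\begin{array}{ll}
\speed(\cC|\cQ(\cN|\gamma))=\speed(\cC|\cN)&\text{if }\gamma\geq\speed(\cC|\cN),\\[2pt]
\speed(\cC|\cQ(\cN|\gamma))\geq\gamma&\text{otherwise.}
\end{array}
\]
\end{thm}

The proof quantizes each network explicitly. Put $\bar q:=q$ if $q\in[1,\infty]$, and $\bar q:=2$ if $q\in\{F,\max\}$.

\begin{lemma}\label{lem:round}
Every element of $\cN_M$ is within distance $2c_{\bar q}M^{-\gamma}$ of an element of $\cQ_M$.
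\end{lemma}

\begin{proof}
We drop the index $M$ from $r,s,w,\eta$ and set
\[
\delta:=w\eta=\frac{M^{-\gamma}}{L_M^2s^{L_M-1}}\leq1\leq r.
\]
Let $T$ round each entry of a matrix towards zero to a multiple of $\eta$. By \eqref{eq:norms}, $T$ moves a matrix with at most $w$ rows and columns by at most $\delta$ in the norm $\op{\cdot}_{\bar q}$. Given an $M$-admissible $\theta$, define $\widehat\theta$ by replacing each block $A$ with
\[
\widehat A:=\begin{cases}T\big((1-\delta/r)A\big)&\text{if }q\in[1,\infty],\\ T(A)&\text{if }q\in\{F,\max\}.\end{cases}
\]
In the first case, $\op{\widehat A}_q\leq(r-\delta)+\delta=r$ and $\op{A-\widehat A}_q\leq\delta+\delta$. In the second, no entry grows in modulus and $\op{A-\widehat A}_2\leq\delta$. In both cases,
\[
\widehat\theta\in\Theta^q(r)\qquad\text{and}\qquad\theta-\widehat\theta\in\Theta^{\bar q}(2\delta).
\]
Zero entries stay zero, and all entries of $\widehat\theta$ lie in $[-r,r]$ by \eqref{eq:norms}, so $R_{\widehat\theta}\in\cQ_M$. Again by \eqref{eq:norms}, $\Theta^q(r)\subset\Theta^{\bar q}(s)$. Since $L\leq L_M$ and $s\geq1$, Lemma \ref{lem:rec} and \eqref{eq:int} give
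\[
\|R_\theta-R_{\widehat\theta}\|_{L^p}\leq2c_{\bar q}\,\delta L_M^2s^{L_M-1}=2c_{\bar q}M^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusion $\cQ_M\subset\cN_M$ and Lemma \ref{lem:round} give
\[
E(\cN_M)\leq E(\cQ_M)\leq E(\cN_M)+2c_{\bar q}M^{-\gamma}.
\]
Write $a:=\speed(\cC|\cN)$. The right-hand side is $\mathcal O(M^{-\alpha})$ for every real $\alpha<\min(a,\gamma)$. Therefore $\min(a,\gamma)\leq\speed(\cC|\cQ(\cN|\gamma))\leq a$, including when $a=\pm\infty$. Both assertions follow.
\end{proof}

\begin{remark}[Role of the contraction]\label{rmk:shrink}
For $n\in\N$, the matrix
\[
A=\eta\begin{pmatrix}n&2n\\1&-1/2\end{pmatrix}
\]
has orthogonal rows, so $\op{A}_2=\sqrt5\,n\eta$. Rounding its last entry to either neighbouring grid point strictly increases this norm, as one sees on the vector $(1,2)^\top$. Rounding alone can thus leave $\Theta^2(r)$. The proof of \cite[Lem.~F.3]{GBGR} invokes a lemma about $\ell^q$-balls of coordinates, where rounding towards zero is harmless. The contraction supplies the corresponding step for operator-norm balls.
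\end{remark}

\begin{remark}[Related works]
Rounding towards zero is used to preserve a max-norm constraint in \cite[Sec.~2.1]{OB}. Moving a point towards the centre of a convex body before rounding it is a folklore device. The concluding comparison of speeds is the argument of \cite[Lem.~F.1]{GBGR}.
\end{remark}

\section{Conclusion}\label{sec:conc}
\noindent\textbf{Quantized networks.} The preservation of approximation speeds follows from one scalar recursion and one rounding formula. The hypotheses and the step size of \cite{GBGR} are unchanged. The bound on the number of non-zero entries entered no estimate, so the proof also applies to dense networks with hidden layers of width at most $M$.

\textbf{Lipschitz parameterization.} The recursion gives the upper bound, and networks with constant output give lower bounds on every domain. The two agree up to constants for networks of constant hidden width $W$ and depth at least three.

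\textbf{Perspectives.} Sharpness of the Lipschitz constant does not imply that the step size is optimal, because a distant grid point may realize a nearby function. The question in \cite{GBGR} on the least number of bits that preserves approximation speeds is not settled here.

\appendices

\section{Norm inequalities}\label{app:norms}
\begin{proof}[Proof of \eqref{eq:norms}]
First, $|A_{ij}|\leq\|Ae_j\|_q\leq\op{A}_q$. Next, $A$ has at most $W$ rows and columns, so H\"older's inequality gives
\[
\|Az\|_q\leq W^{1/q}\|A\|_{\max}\|z\|_1\leq W\|A\|_{\max}\|z\|_q.
\]
Finally, the Cauchy--Schwarz inequality on each row gives $\|Az\|_2\leq\|A\|_F\|z\|_2$.
\end{proof}

\section{Bounds on the Lipschitz constant (Proof of Theorem \ref{thm:lip})}\label{app:lip}
\begin{proof}
By \eqref{eq:norms}, Lemma \ref{lem:rec} applies with $\delta=W\|\theta-\theta'\|_\infty$, and \eqref{eq:int} gives \eqref{eq:upper}. The values of $c_q$ are read off its definition.

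For the converse and $0\leq t\leq r$, define $\theta_t\in\Theta^q(r)$ by $b_1=te_1$ and $W_\ell=te_1e_1^\top$ for $\ell\geq2$, all other blocks being zero. Its realization is the constant $t^Le_1$, and $\|\theta_r-\theta_t\|_\infty=r-t$. Hence
\[
\frac{\|R_{\theta_r}-R_{\theta_t}\|_{L^p}}{\|\theta_r-\theta_t\|_\infty}=c'\,\frac{r^L-t^L}{r-t}\longrightarrow c'Lr^{L-1}\qquad(t\uparrow r).\qedhere
\]
\end{proof}

\section{Optimality of the recursion (Proof of Proposition \ref{prop:sharp})}\label{app:sharp}
\begin{proof}
The middle term of \eqref{eq:pert} is at most $\delta S(1+\|x\|_q)$, which gives the upper bound as in appendix \ref{app:lip}.

For the lower bound, let $\mathbf 1\in\R^W$ be the all-ones vector, $v:=W^{-1/q}\mathbf 1$ and $v_*:=W^{1/q-1}\mathbf 1$. These are unit vectors for $\ell^q$ and for its dual, and $v_*^\top v=1$. For $0\leq t\leq r$, define $\theta_t\in\Theta^q(r)$ by
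\[
W_1=0,\quad W_2=\dots=W_{L-1}=t\,vv_*^\top,\quad W_L=r\,e_1v_*^\top,\quad b_1=\dots=b_{L-1}=rv,\quad b_L=0.
\]
Its realization is the constant $r^2(1+t+\dots+t^{L-2})e_1$, and $\|\theta_r-\theta_t\|_\infty=(r-t)/W$. Letting $t\uparrow r$ shows that the Lipschitz constant is at least $c'WS'$, where $S':=\sum_{k=3}^L(k-2)r^{k-1}$. Since $1+2r\leq3r^2\leq3S'$ and $k\leq3(k-2)$ for $k\geq3$, we have $S\leq6S'$.
\end{proof}

\end{document}
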